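# An elementary proof of the Mikulincer–Shenfeld theorem on heat-flow transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikulincer and Shenfeld bounded the Lipschitz constant of the Kim–Milman heat-flow map from the Gaussian onto a semi-log-concave measure, in terms of curvature and diameter. We give a short proof that uses only calculus and basic facts about ordinary differential equations. It needs no functional inequality, no approximation of the measure and no compactness argument. The same computation gives their bounds for Gaussian mixtures and for the inverse map. A separate section uses the method to find the optimal constant.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, with density $\phi$. For $\kappa\in\mathbb R$, a probability measure is *$\kappa$-log-concave* if it has a density $e^{-\kappa|y|^2/2}g(y)$ with $g:\mathbb R^d\to[0,\infty)$ log-concave. This includes the densities $e^{-U}$ on convex sets with $\nabla^2U\succeq\kappa I$ considered in [MS]. We assume no smoothness.

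Let $Y\sim\mu$ and $Z\sim\gamma$ be independent. For $t>0$ put
$$\mu_t=\operatorname{Law}\big(e^{-t}Y+\sqrt{1-e^{-2t}}\,Z\big),\qquad V_t=-\nabla\log\frac{d\mu_t}{d\gamma}.$$
Let $T_t$ be the inverse of the flow $S_t$ of $V$. That is, $T_t$ sends the position of an integral curve of $V$ at time $t$ to its limiting position at time $0$. The *heat-flow map* [OV, KM] is $T=\lim_{t\to\infty}T_t$, written $\varphi^{\rm flow}$ in [MS].

**Theorem 1** ([MS, Theorem 1]). *Let $\mu$ be $\kappa$-log-concave with support of diameter $D$, where $\kappa>0$ or $D<\infty$. Then $T$ exists, $T_*\gamma=\mu$, and:*

1. *if $\kappa>0$, then $\operatorname{Lip}T\le 1/\sqrt\kappa$;*
2. *if $\kappa D^2<4$, then $\operatorname{Lip}T\le \frac D2\,e^{(1-\kappa D^2/4)/2}$.*

In particular, $\|\nabla T\|_{\rm op}$ obeys these bounds almost everywhere. Throughout we write $r=D/2$.

### Previous results

Item 1 is due to Kim and Milman [KM], following Caffarelli's theorem for the Brenier map [C].

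The proof in [MS] quotes [KM] for item 1. For item 2 it writes $\nabla V_t$ in terms of a covariance and bounds this by the Popoviciu and Brascamp–Lieb inequalities. It then finds the time at which the two bounds cross, integrates, and inverts the flow. Finally, it extracts a convergent subsequence using a compactness lemma from [KM, N].

There is also an endpoint problem. When $\mu$ has compact support, $V_t$ is not uniformly Lipschitz as $t\downarrow0$, so an approximation is needed. Brigati and Pedrotti [BP] handle such endpoints by truncating time at both ends and using the same compactness lemma. Dai et al. [D+] instead start the flow at the Gaussian and run it for unit time. They assume an additional upper bound on $\nabla^2U$ to reach the endpoint, and obtain item 2 with $D/\sqrt2$ in place of $D/2$. General interpolations $a_tZ+b_tY$ are studied in [ABV, GHJ].

For the Brenier map, which in general is a different map, Gwóźdź [G] recently proved the optimal bound $(2\pi)^{-1/2}\int_{-r}^re^{-\kappa x^2/2}dx$. That proof uses a two-point maximum principle for the Monge–Ampère equation.

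### What is new

Sections 2 and 3 are a complete proof of Theorem 1. We keep from [MS] the idea of feeding two covariance bounds into Grönwall's inequality. The simplifications are as follows.

- **No functional inequality.** The Brascamp–Lieb inequality [BL] is replaced by the observation that a certain finite supremum satisfies $M^2\le M$. Neither Prékopa's theorem nor the theorem of [KM] is used.
- **No singular endpoint and no approximation.** We follow the law of $Z+uY$ from $u=0$. Its velocity field is smooth and globally Lipschitz for every $u\ge0$.
- **One line of integration.** The integrands are $ur^2$ and $u/(\kappa+u^2)$, and both items come from one formula.
- **No compactness.** The map $T$ is the asymptotic velocity of this flow. The limit exists by a first-moment estimate, without passing to a subsequence.

Section 4 derives the estimates of Theorems 2 and 3 of [MS]. Section 5, which is not needed for Theorem 1, shows that the heat-flow map has the same optimal constant as the Brenier map.

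**Theorem 2.** *If $\mu$ is $\kappa$-log-concave with $\kappa\in\mathbb R$ and $D<\infty$, then*
$$\operatorname{Lip}T\le\frac1{\sqrt{2\pi}}\int_{-D/2}^{D/2}e^{-\kappa x^2/2}\,dx .$$
*This is optimal for every $d$, $\kappa$ and $D$.*

For $\kappa=0$ this improves $\sqrt e\,D/2\approx0.824\,D$ to $D/\sqrt{2\pi}\approx0.399\,D$. For $d=1$ the two maps coincide, so that case is contained in [G]. To my knowledge Theorem 2 is new for $d\ge2$.

## 2. Two variance bounds

Both bounds are classical. The proof of (b) rotates two independent copies by $45^\circ$, a device familiar from the work of Ball and of Lieb [L] on Gaussian extremizers.

**Lemma 3.** *Let $X$ be a random vector in $\mathbb R^d$.*

*(a) If its support has diameter at most $2r$, then $\operatorname{Cov}X\preceq r^2I$.*

*(b) If its law is $\lambda$-log-concave with $\lambda>0$, then $\operatorname{Cov}X\preceq\lambda^{-1}I$.*

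*Proof.* (a) For a unit vector $\theta$, the variable $\theta\cdot X$ lies in an interval of length $2r$. It is therefore within $r$ of a constant.

(b) Fix $0<c<\lambda$ and let
$$M=\sup\ \mathbb E\,e^{\theta\cdot W-|\theta|^2/(2c)},$$
where the supremum is over all $\theta\in\mathbb R^d$ and all $W$ with an *even* $\lambda$-log-concave density $e^{-\lambda|w|^2/2}h(w)$.

First, $M$ is finite. The even log-concave function $h$ is nonincreasing along rays from the origin. So, with $k=\sqrt{1-c/\lambda}<1$,
$$\mathbb E\,e^{\theta\cdot W-|\theta|^2/(2c)}\le\mathbb E\,e^{c|W|^2/2}=k^{-d}\int e^{-\lambda|w|^2/2}h(w/k)\,dw\le k^{-d}.$$

Now let $X$ have density $e^{-\lambda|y|^2/2}g(y)$, and let $X'$ be an independent copy. Given $(X+X')/\sqrt2=s$, the vector $(X-X')/\sqrt2$ has density proportional to
$$e^{-\lambda|w|^2/2}\,g\Big(\frac{s+w}{\sqrt2}\Big)\,g\Big(\frac{s-w}{\sqrt2}\Big).$$
This is even and $\lambda$-log-concave in $w$. Applying the definition of $M$ with $\sqrt2\,\theta$ and averaging over $s$ gives
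$$\mathbb E\,e^{\theta\cdot(X-X')}\le M\,e^{|\theta|^2/c}.\tag{1}$$

When $X$ has an even density, (1) reads $\big(\mathbb E\,e^{\theta\cdot X-|\theta|^2/(2c)}\big)^2\le M$. Hence $M^2\le M$, so $M\le1$.

For general $X$, the symmetry of $X-X'$ and (1) now give
$$1+\operatorname{Var}(\theta\cdot X)\le\mathbb E\cosh\big(\theta\cdot(X-X')\big)\le e^{|\theta|^2/c}.$$
Letting $\theta\to0$ yields $\operatorname{Cov}X\preceq c^{-1}I$. Finally let $c\uparrow\lambda$. ∎

## 3. Proof of Theorem 1

**Step 1: the flow.** For $u\ge0$, the vector $Z+uY$ has density $p_u(x)=\mathbb E\,\phi(x-uY)$. The conditional law of $Y$ given $Z+uY=x$ is
$$\mu_{u,x}(dy)\ \propto\ e^{u\,x\cdot y-u^2|y|^2/2}\,\mu(dy).$$
Let $m_u(x)$ be its mean, so that $p_u(x)m_u(x)=\mathbb E[Y\phi(x-uY)]$. Since $\kappa>0$ or $D<\infty$, the vector $Y$ has all exponential moments. Thus $p$ and $m$ are smooth on $[0,\infty)\times\mathbb R^d$, and differentiation under the integral gives
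$$\partial_up_u=-\operatorname{div}(p_um_u),\qquad\nabla m_u(x)=u\operatorname{Cov}(\mu_{u,x}).\tag{2}$$

The measure $\mu_{u,x}$ has the same support as $\mu$ and is $(\kappa+u^2)$-log-concave. By Lemma 3,
$$\operatorname{Lip}m_u\le ur^2\quad\text{if }r<\infty,\qquad\qquad \operatorname{Lip}m_u\le\frac u{\kappa+u^2}\quad\text{if }\kappa+u^2>0.\tag{3}$$
At least one of these bounds holds for all $u\ge0$. Hence the equation
$$\partial_uF_u=m_u(F_u),\qquad F_0=\mathrm{id},$$
defines diffeomorphisms $F_u$ of $\mathbb R^d$ for all $u\ge0$. By (2) and Liouville's formula, $p_u(F_u)\det\nabla F_u$ is constant in $u$. So $F_u(Z)$ has the law of $Z+uY$.

**Step 2: the estimate.** Take $\lambda=\kappa$ for item 1 and $\lambda=r^{-2}$ for item 2. In both cases $\lambda>0$ and $\lambda\ge\kappa$. Put $a=\sqrt{\lambda-\kappa}$. For $u\ge a$, Grönwall's inequality and (3) give
$$\operatorname{Lip}F_u\le\exp\Big(\int_0^asr^2\,ds+\int_a^u\frac{s\,ds}{\kappa+s^2}\Big)=L\sqrt{\kappa+u^2},\qquad L:=\frac{e^{(\lambda-\kappa)r^2/2}}{\sqrt\lambda}.\tag{4}$$
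In item 1 the first integral is absent and $L=1/\sqrt\kappa$, even if $r=\infty$. In item 2, $L=re^{(1-\kappa r^2)/2}$. These are the claimed constants.

**Step 3: the limit.** We have
$$\partial_u\frac{F_u}{u}=-\frac{F_u-u\,m_u(F_u)}{u^2},\qquad x-u\,m_u(x)=\mathbb E[Z\mid Z+uY=x].$$
Since $F_u(Z)$ has the law of $Z+uY$, it follows that
$$\mathbb E\int_1^\infty\Big|\partial_u\frac{F_u(Z)}u\Big|\,du\le\int_1^\infty\frac{\mathbb E|Z|}{u^2}\,du<\infty .$$
Hence $\Phi=\lim_{u\to\infty}F_u/u$ exists almost everywhere. By (4) it then exists everywhere and is $L$-Lipschitz. As $F_u(Z)/u$ has the law of $Y+Z/u$, we get $\Phi_*\gamma=\mu$.

**Step 4: $\Phi$ is the heat-flow map.** Put $\sigma=\sqrt{1-e^{-2t}}$ and $u=e^{-t}/\sigma$, so that $\mu_t$ is the law of $\sigma(Z+uY)$. The derivatives in $t$ are $\dot\sigma=\sigma^{-1}-\sigma$ and $\dot u=-u/\sigma^2$. Since $\nabla\log p_u(x)=u\,m_u(x)-x$,
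$$V_t(\sigma x)=\frac{x-u\,m_u(x)}\sigma-\sigma x=\dot\sigma\,x+\sigma\dot u\,m_u(x).\tag{5}$$
So the integral curves of $V$ on $t>0$ are exactly the curves $t\mapsto\sigma F_u(x)$, $x\in\mathbb R^d$.

As $t\downarrow0$, we have $\sigma F_u(x)=e^{-t}F_u(x)/u\to\Phi(x)$. Therefore
$$T_t(z)=\Phi\big(F_u^{-1}(z/\sigma)\big).$$
As $t\to\infty$, we have $\sigma\to1$ and $u\to0$, so $T_t(z)\to\Phi(z)$ for every $z$. Thus $T=\Phi$. ∎

## 4. The two companion estimates

**Gaussian mixtures** ([MS, Theorem 2]). *If $\mu=\gamma*\nu$ and $\operatorname{supp}\nu$ has diameter at most $R$, then $\operatorname{Lip}T\le e^{R^2/8}$. This is sharp.*

*Proof.* Run Step 1 with $Y\sim\nu$ and $r=R/2$, which needs only Lemma 3(a). Now $\mu_t$ is the law of $Z+uY$ with $u=e^{-t}$, so $V_t=-u\,m_u=\dot u\,m_u$. Hence $T_t=F_1\circ F_u^{-1}$ and $T=F_1$. By (3), $\operatorname{Lip}F_1\le e^{r^2/2}=e^{R^2/8}$.

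For $d=1$ and $\nu=\frac12(\delta_{-r}+\delta_r)$ we have $m_u(x)=r\tanh(urx)$. Then $F_u(0)=0$ and $F_1'(0)=e^{r^2/2}$. ∎

**The inverse map** ([MS, Theorem 3]). *Let $\mu$ have density $e^{-\beta|y|^2/2}g(y)$, with $\beta>0$ and $g$ positive and log-convex. Then any two integral curves $y_t,y'_t$ of $V$ that are continuous at $t=0$ satisfy*
$$|y_t-y_t'|\le\sqrt{\beta(1-e^{-2t})+e^{-2t}}\;|y_0-y_0'|.$$
*So any limit of the maps $S_t$ along $t\to\infty$, which is how [MS] define $T^{-1}$, is $\sqrt\beta$-Lipschitz.*

*Proof.* For $u>0$, identities (2) and (5) hold for every $\mu$, because of the Gaussian factor in $\mu_{u,x}$. Let $X,X'\sim\mu_{u,x}$ be independent. Their density is $e^{-\lambda|y|^2/2}h(y)$, with $\lambda=\beta+u^2$ and $h$ log-convex. Completing the square gives
$$\mathbb E\,e^{\pm\theta\cdot X}=e^{|\theta|^2/(2\lambda)}\int e^{-\lambda|y|^2/2}\,h(y\pm\theta/\lambda)\,dy .$$
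By Cauchy–Schwarz and log-convexity, $\mathbb E\,e^{\theta\cdot(X-X')}\ge e^{|\theta|^2/\lambda}$. Expanding at $\theta=0$ gives $\operatorname{Cov}X\succeq\lambda^{-1}I$, that is, $\nabla m_u\succeq\frac u{\beta+u^2}I$.

By (5), the curves $x_u=y_t/\sigma$ and $x'_u=y'_t/\sigma$ solve $\partial_ux=m_u(x)$. Hence
$$\frac{|x_u-x_u'|}{\sqrt{\beta+u^2}}=\frac{|y_t-y_t'|}{\sqrt{\beta\sigma^2+e^{-2t}}}$$
is nondecreasing in $u$, and so nonincreasing in $t$. ∎

## 5. The optimal constant

For $\lambda\in\mathbb R$ let
$$N(\lambda)=\int_{-r}^re^{-\lambda x^2/2}\,dx,\qquad v(\lambda)=-2\,\frac{N'(\lambda)}{N(\lambda)}.$$
Thus $v(\lambda)$ is the variance of the density proportional to $e^{-\lambda x^2/2}$ on $[-r,r]$. We replace Lemma 3 by a sharp bound. Its proof uses one outside result.

**Localization lemma** (Lovász–Simonovits [LS]). *Let $h_+$ and $h_-$ be lower semicontinuous integrable functions on $\mathbb R^d$ with positive integrals. Then there are points $y_0,y_1$ and an affine function $\ell:[0,1]\to[0,\infty)$ such that, for both signs,*
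$$\int_0^1h_\pm\big((1-t)y_0+ty_1\big)\,\ell(t)^{d-1}\,dt>0 .$$

**Lemma 4.** *Let $\lambda\in\mathbb R$. If $X$ has a $\lambda$-log-concave density $f$ whose support has diameter at most $2r$, then $\operatorname{Cov}X\preceq v(\lambda)I$.*

*Proof.* **The case $d=1$.** After a translation, $f$ is supported in $[-r,r]$. Let $q_b$ be the probability density proportional to $e^{bx-\lambda x^2/2}$ on $[-r,r]$. Its mean ranges over $(-r,r)$ as $b$ varies, so we can choose $b$ such that $q_b$ and $f$ have the same mean.

The ratio $f/q_b$ is log-concave, so $\{f\ge q_b\}\cap[-r,r]$ is a nonempty interval, with endpoints $\alpha$ and $\alpha'$ say. Then $(x-\alpha)(x-\alpha')(f-q_b)\le0$. Integrating gives $\operatorname{Var}f\le\operatorname{Var}q_b$.

Next, $\operatorname{Var}q_b=2\,\mathbb EW^2$, where $W$ is half the distance between two independent samples of $q_b$. Integrating out their midpoint $s$, we find that $W$ has density proportional to
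$$e^{-\lambda w^2}\int_0^{r-w}\cosh(2bs)\,e^{-\lambda s^2}\,ds,\qquad 0\le w<r.$$
Up to a constant factor, the ratio of this density to the one for $b=0$ is the average of $\cosh(2bs)$ over $[0,r-w]$ with weight $e^{-\lambda s^2}$. This ratio is nonincreasing in $w$, so $\mathbb EW^2$ is largest when $b=0$. Hence $\operatorname{Var}f\le\operatorname{Var}q_0=v(\lambda)$.

**The case $d\ge2$.** Suppose that $\xi(y)=\theta\cdot(y-\mathbb EX)$, with $|\theta|=1$, satisfies $\mathbb E\,\xi(X)^2>v(\lambda)$. Let $\Omega$ be the interior of the support. On $\Omega$, the density $f$ is continuous and bounded, and $|\xi|\le2r$. Define
$$h_\pm=\big(\xi^2-v(\lambda)\pm2r\xi\big)f\quad\text{on }\Omega.$$
Extend $h_\pm$ by the constant $-\sup_\Omega|h_\pm|$ on $\partial\Omega$ and by $0$ elsewhere. These functions are lower semicontinuous and have positive integrals.

Apply the localization lemma. Since $h_\pm\le0$ outside $\Omega$, both integrals stay positive when restricted to the part of the segment inside $\Omega$. Let $\eta$ be the probability measure on that part with weight proportional to $f\ell^{d-1}$. The two inequalities give
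$$\mathbb E_\eta\xi^2-v(\lambda)>2r\,|\mathbb E_\eta\xi|\ge(\mathbb E_\eta\xi)^2 .$$
So $\operatorname{Var}_\eta\xi>v(\lambda)$, and in particular the segment is not a point. In the arclength coordinate, however, $\eta$ is $\lambda$-log-concave on an interval of length at most $2r$, and $\xi$ is affine with slope at most $1$ in absolute value. This contradicts the case $d=1$. ∎

*Proof of Theorem 2.* By (2) and Lemma 4,
$$\operatorname{Lip}m_u\le u\,v(\kappa+u^2)=-\frac d{du}\log N(\kappa+u^2).$$
Grönwall's inequality gives $\operatorname{Lip}F_u\le N(\kappa)/N(\kappa+u^2)$. By Section 3, $T=\lim_{u\to\infty}F_u/u$. Since $uN(\kappa+u^2)\to\sqrt{2\pi}$, we obtain $\operatorname{Lip}T\le N(\kappa)/\sqrt{2\pi}$.

For optimality we use the interval model and thin products, as in [G]. If $d=1$, let $\mu$ have density $e^{-\kappa x^2/2}/N(\kappa)$ on $[-r,r]$. The map $T$ is a limit of increasing maps, so it is the monotone transport from $\gamma$ to $\mu$. Hence $T(0)=0$ and $T'(0)=N(\kappa)/\sqrt{2\pi}$.

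If $d\ge2$, take the density proportional to $e^{-\kappa|y|^2/2}$ on $[-\rho,\rho]\times[-\varepsilon,\varepsilon]^{d-1}$, where $\rho^2+(d-1)\varepsilon^2=r^2$. This is a product measure, so the flow acts coordinatewise and $\operatorname{Lip}T\ge(2\pi)^{-1/2}\int_{-\rho}^{\rho}e^{-\kappa x^2/2}dx$. Let $\varepsilon\to0$. ∎
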